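# Stationary solutions and cluster growth in Brownian coagulation equations with vanishing diffusion and a localized source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Smoluchowski's coagulation-diffusion system in $\mathbb R^3$ with the Brownian kernel, Stokes–Einstein diffusion and a localized source of monomers, for clusters of fractal dimension $D$. We prove that stationary solutions exist if and only if $D>2$, which confirms a threshold conjectured by Krapivsky, including its marginal case. For $D>2$, we find the exact orders of growth of the mean cluster mass and of the radius of the cloud. The scaling laws predicted for the *number* of clusters turn out to be false. For spherical clusters, the stationary number density decays no faster than $|x|^{-(1+\sqrt{17})/2}$, rather than as $|x|^{-3}$, and the total number of clusters grows polynomially in time, rather than logarithmically.

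## 1. Introduction

This paper concerns the infinite reaction-diffusion system

$$\partial_tc_k=a_k^{-1}\Delta c_k+Q_k(c)+\delta_{k1}S,\qquad c_k(0)=0,\qquad k\ge1,\tag{1.1}$$

posed for $x\in\mathbb R^3$ and $t>0$, where

$$Q_k=Q_k^+-Q_k^-:=\tfrac12\sum_{i+j=k}K_{ij}c_ic_j-c_k\sum_{j\ge1}K_{kj}c_j,$$

$$K_{ij}:=(a_i+a_j)(a_i^{-1}+a_j^{-1}),\qquad a_k:=k^{1/D},\qquad 1\le D\le3 .$$

Here $c_k(x,t)$ is the density of clusters of mass $k$. Such a cluster has radius $a_k$ and diffusivity $a_k^{-1}$, and $K$ is Smoluchowski's collision rate [20]. Monomers are supplied by a compactly supported source $S$, the basic example being $S=J\delta_0$. The value $D=3$ corresponds to droplets, $D=2$ to ideal polymer chains, and $D<2$ to swollen or stiff chains. The number density and the total number of clusters are

$$n:=\sum_{k\ge1}c_k,\qquad N(t):=\int_{\mathbb R^3}n(x,t)\,dx .$$

Spatially uniform injection is well studied. In that setting, the kernel $K$ admits stationary solutions exactly when $D>2$, see the formal analysis in [15] and the proofs in [10]. For coagulation with diffusion, the rigorous literature deals mainly with existence, uniqueness and mass conservation, see e.g. [3, 5, 12, 16, 17, 19]. Diffusion rates that vanish for large clusters are allowed in [12, 17, 19].

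Coagulation fed by a point source was introduced by Cheng, Redner and Leyvraz [7], with rates independent of the mass. Then $n$ solves a closed scalar equation. No such reduction is available for (1.1). Krapivsky [14, Section III] analysed this system by scaling arguments and reached the following predictions.

* **(P1)** There is a stationary regime for $D>2$ and none for $D\le2$.
* **(P2)** For $D>2$, the typical mass at distance $r$ is $r^{D/(D-2)}$. The cloud therefore has radius $t^{(D-2)/(2D-3)}$ and typical mass $t^{D/(2D-3)}$.
* **(P3)** Clusters of typical mass also determine the stationary number density. For $D=3$, this gives $n\sim|x|^{-3}$.
* **(P4)** $N(t)\sim\log t$ for $D=3$, and $N(t)$ stays bounded for $2<D<3$.

In [14], the evidence for the second half of (P1) is described as weak, the range $D\le 2$ is posed as a challenge, and $D=2$ is singled out as delicate. The decay rate of the monomer density is also left open. We know of no rigorous result on these questions.

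We prove that (P1) gives the exact range of existence of stationary solutions, and that the growth rates in (P2) are correct. We disprove (P3) for all $2<D\le3$ and (P4) for $9/4\le D\le3$. The scaling argument fails because it overlooks small clusters. At distance $r$, a monomer is absorbed at a rate of order $r^{-2}$, and the coefficient is too small to deplete the monomers. They carry a negligible share of the mass, yet they make up a fixed proportion of the clusters. Our bounds on $n$ and $N$ do not identify the exact exponents.

The main observation is that the total radius $\sum_ka_kc_k$ satisfies two-sided differential inequalities of Keller–Osserman type [13, 18]. Their constants are extremal values of a function of the ratio of two radii. Van Dongen and Ernst [9] and Cueille and Sire [8] bounded anomalous exponents of homogeneous coagulation in a similar way. For the evolution problem, we show that a *time average* of the absorption rate suffices to bound the number of surviving monomers from below. As a result, we need no information on convergence to a steady state.

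Section 2 contains the notation, the assumptions and the main theorems. Section 3 collects inequalities for the coagulation operator. Stationary solutions are treated in Section 4, the spreading of mass in Section 5, and the number of clusters in Section 6. Section 7 lists what remains open.

## 2. Assumptions and main results

### 2.1. Notation

We put $f_k:=c_k/a_k$, so that $K_{ij}c_ic_j=(a_i+a_j)^2f_if_j$. For a sequence $w=(w_k)$, let

$$\langle w\rangle:=\sum_kw_kf_k,\qquad q(w):=\tfrac12\sum_{i,j}(a_i+a_j)^2(w_i+w_j-w_{i+j})f_if_j .$$

If $w$ has finite support, then $\sum_kw_kQ_k=-q(w)$. If moreover $w_k=k\chi_k$, then

$$q(w)=\sum_{i,j}i\,(\chi_i-\chi_{i+j})(a_i+a_j)^2f_if_j.\tag{2.1}$$

Let $F_p:=\sum_ka_k^pf_k$. Thus $n=F_1$, the mass density is $F_{D+1}$, and $F_p$ increases with $p$. The total radius and the absorption rate of monomers are

$$V:=F_2=\sum_ka_kc_k,\qquad W:=\sum_jK_{1j}c_j=V+2n+F_0 .$$

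They satisfy $V\le W\le V+3n\le4V$ and $Q_k^-\le4a_kc_kV$.

When a pair $i\le j$ is fixed, we write $a:=a_i$, $b:=a_j$ and $\xi:=a/b\in(0,1]$. The ball $\{|x|<R\}$ is denoted by $B_R$, and $r:=|x|$ in radial computations. The symbol $\iint_E$ stands for $\int_0^t\int_E\,dx\,ds$, with $E=\mathbb R^3$ if it is omitted. Constants $C$ may depend on $D$ and $S$, and in Section 4 on the solution, but never on $x$, $t$ or $R$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

### 2.2. Assumptions

The source $S$ is a non-negative Borel measure of total mass $J\in(0,\infty)$, supported in $\overline{B_1}$. The scaling $c_k\mapsto\lambda^2c_k(\lambda x,\lambda^2t)$ reduces any compactly supported source to this case. No symmetry is assumed. We set

$$\kappa:=\frac J{4\pi},\qquad\Gamma:=\frac1{4\pi|x|},\qquad U:=\Gamma*S,\qquad U_t:=\int_0^te^{s\Delta}S\,ds .$$

Then $U_t\in L^1\cap L^2$, $U\in L^2+L^\infty$, and

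$$U\ge\frac\kappa{|x|+1},\qquad U\le\frac\kappa{|x|-1}\ \ (|x|>1),\qquad\int_{B_R}U^p\le C_pR^{3-p}\ \ (1\le p<3).\tag{2.2}$$

A *solution* of (1.1) is a sequence $c_k\ge0$ such that $Q_k^\pm\in L^1(\mathbb R^3\times(0,t))$ for all $k$ and $t$, and

$$c_k(t)=\delta_{k1}U_t+\int_0^te^{(t-s)a_k^{-1}\Delta}Q_k(c(s))\,ds.\tag{2.3}$$

A *stationary solution* is a sequence $c_k(x)\ge0$ such that $V$ and all $c_kV$ are locally integrable, each $c_k$ tends to zero at infinity, and

$$-\Delta f_k=Q_k(c)+\delta_{k1}S\quad\text{in }\mathcal D'(\mathbb R^3).\tag{2.4}$$

All estimates below hold for every solution in these classes.

### 2.3. Main results

The first theorem gives the threshold in (P1).

**Theorem 2.1.** *Let $1\le D\le3$. A stationary solution exists if and only if $D>2$. In that case, every stationary solution satisfies $\sum_kka_k^{-1}c_k=U$.*

To describe the far field, we define

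$$\theta_D:=\frac{D-2}{2D}\quad(2<D<3),\qquad\theta_3:=\frac12,$$

and let $\beta>2$ solve $\beta(\beta-1)=2/\theta_D$. For $D=3$, we have $\beta=(1+\sqrt{17})/2\approx2.56$. The same number is found in [14] as the monomer exponent for mass-independent rates.

**Theorem 2.2.** *Let $2<D\le3$. Every stationary solution satisfies, for $|x|\ge2$,*

$$V\asymp|x|^{-2},\qquad n\asymp c_1,\qquad C^{-1}|x|^{-\beta}\le n\le C|x|^{-21/10}.$$

The relation $n\asymp c_1$ rules out (P3). For $D=3$, the lower bound also excludes the rate $|x|^{-3}$. In contrast, the mass obeys the growth laws (P2). We write $\omega(x):=(1+|x|^2)^{1/2}$.

**Theorem 2.3.** *Let $2<D\le3$. Then (1.1) has a solution. Every solution satisfies $\sum_k\int kc_k(t)\,dx=Jt$ and, for $t\ge1$,*

$$\frac1{Jt}\sum_k\int\omega\,kc_k(t)\,dx\asymp t^{\frac{D-2}{2D-3}},\qquad\Big(\frac1{Jt}\sum_k\int k^{\frac{D-1}D}\,kc_k(t)\,dx\Big)^{\frac D{D-1}}\asymp t^{\frac D{2D-3}}.$$

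The last theorem disproves (P4).

**Theorem 2.4.** *Let $2<D\le3$ and $t\ge1$. Every solution of (1.1) satisfies $N(t)\le C\sqrt t$. In addition:*

*(i) if $D\ge9/4$, then $\frac1t\int_0^tN(s)\,ds\ge C^{-1}t^{1/20}$;*

*(ii) if $D=3$, then*

$$N(t)\ge\int c_1(t)\,dx\ge C^{-1}t^{\frac{5-\sqrt{17}}4},\qquad\frac1t\int_0^tN(s)\,ds\ge C^{-1}t^{\frac{13-3\sqrt{17}}2}.$$

The exponents in (ii) are approximately $0.219$ and $0.315$.

## 3. The coagulation operator

This section is algebraic. We first compare the dissipation of the weights $a_k^2$ and $a_k$ with products of moments.

**Lemma 3.1.** *Let $2<D\le3$ and $\bar\theta:=0.865$. For $i\le j$,*

$$2\theta_D\,a^2b^2\le(a+b)^2(a^2+b^2-a_{i+j}^2)\le2\bar\theta\,a^2b^2,\tag{3.1}$$

$$(a+b)^2(a+b-a_{i+j})\ge ab^2+a^2b.\tag{3.2}$$

*Consequently, $\theta_DV^2\le q\big((a_k^2)\big)\le\bar\theta V^2$ and $q\big((a_k)\big)\ge nV$.*

*Proof.* (a) The middle term of (3.1), divided by $a^2b^2$, equals

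$$H(\xi):=(1+\xi)^2\Big(1-\frac{(1+\xi^D)^{2/D}-1}{\xi^2}\Big).$$

By concavity, $H\ge(1+\xi)^2(1-\frac2D\xi^{D-2})\ge1-\frac2D$. For $D=3$, the first of these bounds reads $H\ge1+\frac43\xi-\frac13\xi^2-\frac23\xi^3\ge1$.

In the other direction, $(1+\xi^D)^{2/D}\ge(1+\xi^3)^{2/3}\ge1+\frac7{12}\xi^3$, by concavity and $2^{2/3}>\frac{19}{12}$. Hence $H\le(1+\xi)^2(1-\frac7{12}\xi)$. This function is largest at $\xi=\frac{17}{21}$, where it equals $\frac{6859}{3969}<1.73$.

(b) Since $a_{i+j}^2\le a^2+b^2$, we have

$$(a+b)(a+b-a_{i+j})\ge\tfrac12(a+b+a_{i+j})(a+b-a_{i+j})\ge ab .$$

Multiplying by $a+b$ gives (3.2). ∎

In Section 6, we need a similar inequality for $W=\langle P\rangle$, where $P_k:=(a_k+1)^2$. To keep the constant $\frac12$ when $D=3$, we correct the weight at small masses.

**Lemma 3.2.** *Assume one of the following:*

*(i) $9/4\le D\le3$, $\theta=\frac15$ and $e_k=0$ for all $k$;*

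*(ii) $D=3$, $\theta=\frac12$, $e_1=4$ and $e_k=\frac{12}{5k}$ for $k\ge2$.*

*Then $u:=P+e$ and $w:=P+2e$ satisfy*

$$(a_i+a_j)^2(w_i+w_j-w_{i+j})\ge2\theta\,u_iu_j.\tag{3.3}$$

*In particular, $q(w)\ge\theta\langle u\rangle^2$.*

*Proof.* Let $i\le j$, $T:=(a+b)^2$ and $\delta:=P_{i+j}-P_j$. As $P_k$ is concave in $k$,

$$\delta\le\tfrac2D\,a^D(b+1)b^{1-D}.\tag{3.4}$$

(a) Consider case (i). Put $z:=\frac a{a+1}\in[\frac12,1)$ and $\sigma:=z\xi^{1/4}$. From (3.4) and $\frac{b+1}b\le\frac{a+1}a$, we get $\delta/P_i\le\frac89\sigma$. Also,

$$T/P_j=\Big(1+\frac{a-1}{b+1}\Big)^2\ge\big(1+\xi(2z-1)\big)^2 .$$

It therefore suffices to show that $\big(1+\xi(2z-1)\big)^2(1-\frac89\sigma)\ge\frac25$.

For $\sigma\le\frac23$, this product is at least $\frac{11}{27}$. For $\sigma\ge\frac23$, we have $z\ge\frac23$, hence $2z-1\ge z^4$, and the product is at least $(1+\sigma^4)^2(1-\frac89\sigma)$. On $[\frac23,\frac34]$, this is at least $\frac13(\frac{97}{81})^2$. On $[\frac34,1]$, it dominates the log-concave function $4\sigma^4(1-\frac89\sigma)$, whose endpoint values are $\frac{27}{64}$ and $\frac49$. All four numbers exceed $\frac25$.

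(b) In case (ii), the difference between the two sides of (3.3) is $E_0+E_1$, where

$$E_0:=(T-P_j)P_i-T\delta,$$

$$E_1:=T(e_i+e_j-2e_{i+j})+(T-P_j)e_i+(T-P_i-e_i)e_j .$$

If $i=1$, then $T=P_j\ge4$ and $\delta\le\frac43$. Therefore

$$E_0+E_1\ge T\big(\tfrac83+2e_j-2e_{j+1}\big)-8e_j\ge\tfrac{32}3-8e_{j+1}>0 .$$

(c) Let $i\ge2$, so that $a\ge2^{1/3}$. Then

$$T-P_i\ge T-P_j\ge(a-1)(3a+1)\ge0.78\,a^2>\tfrac65\ge e_i .$$

With $y:=i/j$, we have $e_i+e_j-2e_{i+j}=\frac{1+y^2}{1+y}e_i\ge\frac45e_i$. Since $T\ge4a^2$, it follows that $E_1\ge3.98\,a^2e_i>9/a$.

Next, (3.4) and $(b+1)(1+\xi)^2\le b+3a+4$ give

$$E_0\ge(a-1)(a+1)^2(a+2b+1)-\tfrac23a^3(b+3a+4).$$

The coefficient of $b$ is $\frac43a^3+2a^2-2a-2>0$, so we may replace $b$ by $a$. With $s:=a-1$, this yields

$$3aE_0+27\ge a^5+4a^4-6a^3-12a^2-3a+27=s^5+9s^4+20s^3+4s^2-24s+11 .$$

The right-hand side is positive, because $20s^3+\frac{11}2+\frac{11}2\ge25s$ by the AM–GM inequality. Thus $E_0\ge-9/a$, and (3.3) follows. ∎

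## 4. Stationary solutions

Throughout this section, $\Omega:=\{|x|>1\}$. We also use the truncated moment and the mass flux across the size $M$,

$$F^M:=\sum_{k\le M}kf_k,\qquad\Pi_M:=\sum_{i\le M<i+j}i\,(a_i+a_j)^2f_if_j .$$

### 4.1. Auxiliary estimates

**Lemma 4.1.** *Let $1\le D\le3$ and let $c$ be a stationary solution. Then $F_D\le U$ and $c_1>0$ a.e. If $|w_i|+|w_{i+j}-w_j|\le Ci$ for all $i,j$, then*

$$-\Delta\langle w\rangle=w_1S-q(w)\tag{4.1}$$

*in $\mathcal D'(\Omega)$. For $D\ge2$, this identity holds in $\mathcal D'(\mathbb R^3)$.*

*Proof.* (a) For finitely supported $w$, (4.1) holds in $\mathbb R^3$ by (2.4). In particular, (2.1) gives

$$-\Delta F^M=S-\Pi_M.\tag{4.2}$$

Hence $F^M-U$ is subharmonic and vanishes at infinity. So $F^M\le U$ for all $M$, and $F_D\le U$.

(b) Fix a Lipschitz function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The weights $w_k\chi(k/M)$ satisfy the hypothesis uniformly in $M$. The corresponding summands of $q$ are therefore bounded by $Ci\,b^2f_if_j$ for $i\le j$, and these bounds sum to at most $CUV$. This function is locally integrable in $\Omega$. If $D\ge2$, it is locally integrable in $\mathbb R^3$, since then $V\le F_D\le U$. Dominated convergence gives (4.1).

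(c) We use Ancona's strong maximum principle [1], in the form given in [4, Theorem 1]. On a bounded connected open set, let $g\ge0$ and $p\ge0$ be integrable, and let $\Delta g$ be a Radon measure with $\Delta g\le pg$. If $g$ vanishes on a set of positive measure, then $g=0$ a.e. Since $\Delta c_1=Wc_1-S$ and $S\ne0$, we conclude that $c_1>0$ a.e. ∎

### 4.2. Existence and non-existence

For $D\le2$, the obstruction is that large clusters absorb mass too efficiently. This mechanism is familiar from instantaneous gelation [6]. Here it forces a Hardy inequality that cannot hold.

*Proof of Theorem 2.1.* (a) Suppose that $D\le2$ and that a stationary solution exists. By (4.1) with $w_k=k$, the function $F_D$ is harmonic in $\Omega$. It is positive, so the maximum principle gives

$$F_D\ge C^{-1}|x|^{-1},\qquad|x|\ge2.\tag{4.3}$$

Let $T_M:=F_D-F^M$. Since $a_j^2\ge j$, (4.2) implies

$$-\Delta T_M=\Pi_M\ge F^M\sum_{j>M}a_j^2f_j\ge F^MT_M\quad\text{in }\Omega.\tag{4.4}$$

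If $c_k=0$ in $\Omega$ for some $k\ge2$, then $Q_k^+=0$ there. As $c_1>0$, this forces $c_{k-1}=0$ in $\Omega$. By induction, no $c_k$ vanishes identically in $\Omega$. The superharmonic function $T_M$ is therefore positive.

We now apply the classical Allegretto–Piepenbrink argument. Let $\varphi\in C_c^\infty(\Omega)$, and let $T^\varepsilon$ be a mollification of $T_M$. Integration by parts gives

$$\int\frac{-\Delta T^\varepsilon}{T^\varepsilon}\varphi^2=\int|\nabla\varphi|^2-\int|\nabla\varphi-\varphi\nabla\log T^\varepsilon|^2\le\int|\nabla\varphi|^2 .$$

By (4.4) and Fatou's lemma, $\int F^M\varphi^2\le\int|\nabla\varphi|^2$. Letting $M\to\infty$, we obtain $\int F_D\varphi^2\le\int|\nabla\varphi|^2$. Fix $\varphi\ne0$ and replace it by $\varphi(\cdot/R)$. By (4.3), the left-hand side grows at least like $R^2$, while the right-hand side is of order $R$. This is a contradiction.

(b) Let $D>2$. For $\nu\ge3$, let $S_\nu$ be the convolution of $S$ with a radial non-negative mollifier supported in $B_{1/\nu}$. Then $\Gamma*S_\nu$ is bounded and does not exceed $U$. Consider the closed, bounded, convex set

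$$\mathcal K:=\Big\{g\in C(\overline{B_\nu})^\nu:\ g_k\ge0,\ \sum_{k\le\nu}kg_k\le\Gamma*S_\nu\Big\}.$$

Given $g\in\mathcal K$, solve successively for $k=1,\dots,\nu$ the linear problems

$$-\Delta f_k+f_k\sum_{j\le\nu}(a_k+a_j)^2g_j=\delta_{k1}S_\nu+\sum_{i+j=k}\frac ik(a_i+a_j)^2f_ig_j,\qquad f_k|_{\partial B_\nu}=0 .$$

The solutions are non-negative. Multiplying by $k$ and summing, we get $-\Delta\sum kf_k\le S_\nu$, so $f\in\mathcal K$. Elliptic estimates show that $g\mapsto f$ is continuous and compact. Schauder's theorem gives a fixed point $f^\nu$. With $f^\nu_k:=0$ for $k>\nu$, it solves the first $\nu$ equations of (2.4) in $B_\nu$, with source $S_\nu$.

(c) We have $f_k^\nu\le U$ and $\sum_{j>M}a_j^2f_j^\nu\le M^{2/D-1}U$. The terms $Q_k^\pm$ are bounded by $C_kU^2\in L^1_{\rm loc}$. Thus $f_k^\nu$ and $\Delta f_k^\nu$ are bounded in $L^1_{\rm loc}$, and along a subsequence every $f_k^\nu$ converges a.e. The same bounds allow us to pass to the limit in (2.4) by dominated convergence. The limit satisfies $F_D\le U$, so it is a stationary solution.

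Finally, for any stationary solution, (4.1) with $w_k=k$ shows that $U-F_D$ is harmonic in $\mathbb R^3$. It vanishes at infinity, so $F_D=U$. ∎

### 4.3. The far field

*Proof of Theorem 2.2.* By Lemmas 3.1 and 4.1,

$$\theta_DV^2\le\Delta V\le\bar\theta V^2,\qquad\Delta n\ge Vn,\qquad\Delta c_1=Wc_1\qquad\text{in }\Omega.\tag{4.5}$$

The functions $c_1\le n\le V$ are bounded by $U$, and their Laplacians are bounded by $CU^2$. So they belong to $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, vanish at infinity, and are positive by the strong maximum principle. We compare them with barriers in exterior domains.

(a) Let $A_0:=2/\theta_D$ and $V_+:=A_0r^{-2}+Br^{-21/10}$, with $B>0$. Then

$$\Delta V_+=2A_0r^{-4}+2.31\,Br^{-41/10}\le\theta_DV_+^2 .$$

Let $A_1:=2/\bar\theta>2.312$ and $V_-:=A_1r^{-1}(\sqrt r+\lambda)^{-2}$, with $\lambda>0$. Then

$$\Delta V_-=\frac{A_1}{r^2(\sqrt r+\lambda)^4}\Big(2+\frac\lambda{2\sqrt r}\Big)\ge\bar\theta V_-^2 .$$

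For large $B$ and $\lambda$, we have $V_-\le V\le V_+$ on $\{r=2\}$, and hence on $\{r\ge2\}$. This proves $V\asymp r^{-2}$.

(b) By (a), $V\ge2.31\,r^{-2}$ for large $r$. There, $r^{-21/10}$ is a supersolution of $\Delta z=Vz$. By (4.5), $n\le Cr^{-21/10}$.

(c) Put $\varepsilon:=\frac1{42}$ and $z:=n+n^{1+\varepsilon}$. By (4.5),

$$\Delta z\ge Vz+\varepsilon Vn^{1+\varepsilon}.$$

For large $r$, we have $(W-V)z\le6n^2$. We also have $6n^{1-\varepsilon}\le Cr^{-41/20}\le\varepsilon V$. Hence $\Delta z\ge Wz$ outside a large ball. Comparison with $c_1$ gives $n\le z\le Cc_1$.

(d) By (a) and (b), after increasing $B$, we have $W\le V_+$ for $r\ge2$. For $z:=r^{-\beta}(1+5Br^{-1/10})$, the relation $\beta(\beta-1)=A_0$ gives

$$\Delta z-V_+z=Br^{-\beta-21/10}\big(\beta-1.45-5Br^{-1/10}\big).$$

This is positive for large $r$. So $\Delta z\ge Wz$ there, and $c_1\ge C^{-1}r^{-\beta}$.

The bounds in (b)–(d) extend to all $r\ge2$ by continuity and positivity. ∎

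## 5. Global solutions and the spreading of mass

From now on, $2<D\le3$.

### 5.1. Auxiliary estimates

Let $\psi(x,s)$ be smooth and bounded, with bounded derivatives. For finitely supported $w$, (2.3) gives

$$\int\psi(t)\sum_kw_kc_k(t)+\iint q(w)\psi=w_1\int_0^t\!\!\int\psi\,dS\,ds+\iint\Big(\partial_s\psi\sum_kw_kc_k+\langle w\rangle\Delta\psi\Big).\tag{5.1}$$

We call $w$ *admissible* if $|w_i|+|w_{i+j}-w_j|\le Ca_i^2$ for all $i\le j$. Bounded sequences are admissible. So are non-negative, non-decreasing, subadditive sequences that are $O(a_k^2)$.

The first estimate below uses the fact that $d^{3/2}e^{\tau d\Delta}g$ increases with $d$ when $g\ge0$. This comparison of heat kernels is due to Hammond and Rezakhanlou [12]; see also [17] and the size-monotonicity argument in [19, Section 5].

**Lemma 5.1.** *Every solution satisfies*

$$\sum_kka_k^{-3/2}c_k(t)\le U_t,\tag{5.2}$$

$$\int F_{D+1}(t)\,dx\le Jt,\qquad\int_0^tF_D\,ds\le tU,\qquad\iint V^2\le\frac{Jt}{\theta_D}.\tag{5.3}$$

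*Moreover, (5.1) holds for all admissible $w$.*

*Proof.* (a) Let $H_k(\tau):=\mathbf 1_{k\le M}\,a_k^{-3/2}e^{\tau a_k^{-1}\Delta}$. On non-negative functions, $H_k$ is non-increasing in $k$. As in (2.1),

$$\sum_kkH_kQ_k=\sum_{i,j}i\,(H_{i+j}-H_i)[K_{ij}c_ic_j]\le0 .$$

Inserting this in (2.3) and letting $M\to\infty$ gives (5.2).

(b) The weight $w_k=k\mathbf 1_{k\le M}$ gives

$$\sum_{k\le M}kc_k(t)+\int_0^t\Pi_M\,ds-\Delta\int_0^tF^Mds=tS.\tag{5.4}$$

Integrating over $\mathbb R^3$ yields the first bound in (5.3). Convolving with $\Gamma$ yields the second. For the third, take $\psi=1$ and $w_k=a_k^2\mathbf 1_{k\le M}$ in (5.1), and note that $q(w)\ge\theta_D\langle w\rangle^2$ by (3.1).

(c) Let $w$ be admissible and let $\chi$ be as in Lemma 4.1. The weights $w_k\chi(k/M)$ are admissible uniformly in $M$, because $b^2i/j\le a^2$ for $i\le j$. The summands of $q$ are then dominated by those of $CV^2$, and the linear terms by those of $CF_{D+1}$. By (5.3), we may let $M\to\infty$ in (5.1). ∎

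Next we derive an integrated Keller–Osserman bound by the standard test function method, cf. [2].

**Lemma 5.2.** *For $R\ge2$ and $t>0$,*

$$\int_{|x|>R}F_3(t)\,dx+\iint_{|x|>R}V^2\le\frac{Ct}R,\qquad\iint_{R<|x|<2R}V\le CtR.\tag{5.5}$$

*Proof.* Take $w_k=a_k^2$ and $\psi=\zeta(|x|/R)^4$ in (5.1), where $\zeta$ is smooth, vanishes on $[0,\frac34]$ and equals $1$ on $[1,\infty)$. We have $q(w)\ge\theta_DV^2$ and

$$V\Delta\psi\le\tfrac12\theta_DV^2\psi+C(\Delta\psi)^2/\psi,\qquad\int(\Delta\psi)^2/\psi\le C/R .$$

This proves the first bound. The second follows by the Cauchy–Schwarz inequality. ∎

### 5.2. Existence, mass conservation and growth rates

*Proof of Theorem 2.3.* (a) *Existence.* Keep the equations $k\le\nu$ of (1.1), set $c_k=0$ for $k>\nu$, and replace $S$ by $e^{\Delta/\nu}S$. This finite system has a local non-negative solution $c^\nu$ in $L^1\cap L^\infty$. Parts (a) and (b) of the proof of Lemma 5.1 apply with $M=\nu$. Hence $c^\nu$ is global, $c_k^\nu(s)\le U_{t+1}$ for $s\le t$, and the first and third bounds in (5.3) hold.

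It follows that $Q_k^\pm(c^\nu)$ is bounded in $L^1(\mathbb R^3\times(0,t))$. Convolution with an integrable function of $(x,s)$ is compact from $L^1$ to $L^1_{\rm loc}$. So, along a subsequence, every $c_k^\nu$ converges a.e. By domination, it also converges in $L^1\cap L^2$.

The tails $\sum_{j>M}a_jc_j^\nu$ are bounded in $L^2$, and their $L^1$ norms are at most $M^{1/D-1}Jt^2$. Their products with $U_{t+1}\in L^2$ therefore tend to zero in $L^1$ as $M\to\infty$, uniformly in $\nu$. Hence $Q_k^\pm(c^\nu)\to Q_k^\pm(c)$ in $L^1$, and the limit $c$ satisfies (2.3).

(b) *A truncated moment.* Now let $c$ be any solution. For $L\ge1$, put $m_k:=\min(a_k,L)$ and

$$\phi_k:=a_km_k^{D-1},\qquad\rho:=\sum_k\phi_kc_k,\qquad w_k:=k\,(L^{D-1}-m_k^{D-1}).$$

The weight $w$ has finite support. By (5.1) with $\psi=1$,

$$Y_L(t):=\int\sum_kkm_k^{D-1}c_k(t)+L^{D-1}\Big(Jt-\int F_{D+1}(t)\Big)=Jt+\iint q(w).\tag{5.6}$$

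We evaluate $q(w)$ by (2.1). The difference $m_{i+j}^{D-1}-m_i^{D-1}$ is non-negative and vanishes unless $a_i<L$. It is at most $j/a_i$ if $j\le i$, and at most $m_j^{D-1}$ if $j>i$. Consequently,

$$0\le q(w)\le8\rho\,\langle\phi\rangle.\tag{5.7}$$

In particular, $Y_L$ is non-decreasing.

To bound (5.7), we use the $L^2$ duality argument, cf. [5]. The weight $\phi$ is admissible and subadditive, so $\partial_s\rho-\Delta\langle\phi\rangle\le S$. Moreover, $\langle\phi\rangle\le\rho\le L^{D-1}V\in L^1\cap L^2$. Apply $e^{\varepsilon\Delta}$ to the differential inequality, multiply by $\Gamma*e^{\varepsilon\Delta}\rho\ge0$, and integrate. The time derivative gives a non-negative term, since $\rho(0)=0$. Letting $\varepsilon\to0$, we obtain

$$\iint\rho\,\langle\phi\rangle\le\iint\rho\,U.\tag{5.8}$$

(c) *Mass conservation and the upper bound on masses.* Let $t\ge1$ and $R:=2t^{(D-2)/(2D-3)}$. Since $m_k\le a_k$, Hölder's inequality gives

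$$\rho\le F_D^{1-1/D}\Big(\sum_kkm_k^{D-1}c_k\Big)^{1/D}.$$

The exponent $p:=\frac{2D-1}{D-1}$ is smaller than $3$, because $D>2$. By Hölder's inequality, (5.3) and (2.2),

$$\iint_{B_R}\rho U\le\big(tY_L(t)\big)^{\frac1D}\Big(t\int_{B_R}U^p\Big)^{1-\frac1D}\le Ct\,Y_L(t)^{\frac1D}R^{\frac{D-2}D}.$$

Outside $B_R$, we use $\rho\le F_{D+1}$ to get $\iint_{|x|>R}\rho U\le Ct^2/R$. Now (5.6)–(5.8) and Young's inequality yield

$$Y_L(t)\le C\big(t+t^{\frac D{D-1}}R^{\frac{D-2}{D-1}}+t^2/R\big)\le Ct^2/R,$$

with $C$ independent of $L$. Both terms in the definition of $Y_L$ are non-negative, and $Y_L$ is non-decreasing. Letting $L\to\infty$, we find that $\int F_{D+1}(s)=Js$ for all $s$. We also find that $Y(t):=\int F_{2D}(t)$ is non-decreasing and satisfies

$$Y(t)\le Ct^2/R.\tag{5.9}$$

(d) *The upper bound on distances.* By (5.4) and mass conservation, $\iint\Pi_M\to0$. Hence $\partial_sF_{D+1}=\Delta F_D+S$. We test this equation with $\omega$ times a cutoff at scale $\lambda$. The derivatives of the cutoff contribute $O(1/\lambda)$. Letting $\lambda\to\infty$, we get

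$$Z(t):=\int\omega F_{D+1}(t)=t\int\omega\,dS+\iint F_D\Delta\omega,\qquad0\le\Delta\omega\le3/\omega .$$

In particular, $Z$ is non-decreasing. By (5.3) and (2.2), the ball $B_R$ contributes at most $CtR$ to the last integral. For $\lambda\ge R$, (5.5) and $F_D\le F_3^{D-2}V^{3-D}$ give

$$\iint_{\lambda<|x|<2\lambda}F_D/\omega\le Ct^{D-1}\lambda^{4-2D}.$$

We sum over $\lambda=2^lR$, $l\ge0$. Since $t^{D-1}R^{4-2D}\le CtR$, we obtain

$$Z(t)\le CtR.\tag{5.10}$$

(e) *Lower bounds.* Put $y:=Y(t)R/t^2$ and $z:=Z(t)/(tR)$. Split the integral $\iint F_{D+1}=Jt^2/2$ at $|x|=\lambda R$. Inside, use $F_{D+1}\le F_D^{1-1/D}F_{2D}^{1/D}$ and $\iint_{B_{\lambda R}}F_D\le Ct\lambda^2R^2$. Outside, use the monotonicity of $Z$. After division by $t^2$, this gives

$$J/2\le Cy^{1/D}\lambda^{2-2/D}+z/\lambda\qquad\text{for all }\lambda>0 .$$

By (5.9) and (5.10), $y,z\le C$. A small fixed $\lambda$ gives $z\ge C^{-1}$, and a large fixed $\lambda$ gives $y\ge C^{-1}$. Thus $Z(t)\asymp tR$ and $Y(t)\asymp t^2/R$, which are the asserted estimates. ∎

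## 6. The number of clusters

In the two lemmas below, $\theta$, $u$ and $w$ are as in either case of Lemma 3.2. We define $\alpha>0$ by

$$\alpha(\alpha+1)=2/\theta .$$

Thus $\alpha=\frac{\sqrt{41}-1}2$ in case (i) and $\alpha=\frac{\sqrt{17}-1}2$ in case (ii). In both cases $\alpha<3$.

### 6.1. The averaged absorption rate

We first show that, on average over time and over scales, $W$ is at most $\alpha(\alpha+1)|x|^{-2}$.

**Lemma 6.1.** *For $R\ge8$ and $t>0$,*

$$\iint_{8<|x|<R}\frac W{|x|}\le t\big(4\pi\alpha(\alpha+1)\log R+C\big).$$

*Proof.* Let $\zeta$ be a standard radial cutoff, equal to $1$ on $\{8\le r\le R\}$ and supported in $\{4\le r\le2R\}$. Put $\psi:=r\zeta^4$. The weight $w$ is admissible and non-negative, so (5.1) and Lemma 3.2 give

$$\iint\big(\theta\langle u\rangle^2\psi-\langle w\rangle\Delta\psi\big)\le0 .$$

Since $\langle w\rangle\le2\langle u\rangle$, the integrand is at least $-(\Delta\psi)^2/(\theta\psi)$. The integral of $(\Delta\psi)^2/\psi$ over the two transition shells is bounded independently of $R$.

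On $\{8<r<R\}$, we complete the square and use $2\langle u\rangle=W+\langle w\rangle$:

$$\theta r\langle u\rangle^2-\frac{2\langle w\rangle}r\ge\frac{4\langle u\rangle-2\langle w\rangle}r-\frac4{\theta r^3}=\frac{2W}r-\frac4{\theta r^3}.$$

Integration completes the proof. ∎

### 6.2. Survival of monomers

We estimate the logarithm of the survival probability of a monomer, following the logarithmic transformation of stochastic control [11]. The rate $W$ enters linearly and is tested against a function of $x$ alone. For this reason, the averaged bound of Lemma 6.1 is enough.

**Lemma 6.2.** *Let $I(t):=\int_0^tN(s)\,ds$. For all $t>0$,*

$$\int c_1(t)\,dx\ge C^{-1}t\,\big(1+I(t)\big)^{-\alpha/3}.\tag{6.1}$$

*Proof.* (a) By (5.3), $W\in L^1\cap L^2(\mathbb R^3\times(0,t))$. Choose non-negative $W_\nu\in C_c^\infty$ converging to $W$ in this space. Let $h$ be the bounded solution of

$$\partial_sh+\Delta h=W_\nu h,\qquad h(t)=1 .$$

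Then $0<h\le1$. The function $v:=-\log h\ge0$ is smooth, decays rapidly in $x$, and satisfies

$$-\Delta v=\partial_sv+W_\nu-|\nabla v|^2,\qquad v(t)=0.\tag{6.2}$$

We test the monomer equation with $h$ and apply Jensen's inequality. Since $c_1\le U_t\in L^2$, as $\nu\to\infty$ we have

$$\int c_1(t)=\int_0^t\!\!\int h\,dS\,ds-\iint(W-W_\nu)c_1h\ge Jt\exp\Big(-\frac1{Jt}\int_0^t\!\!\int v\,dS\,ds\Big)-o(1).\tag{6.3}$$

(b) Fix $R\ge8$ and define

$$\mu:=\frac\alpha{1+2\alpha},\qquad\eta:=\Big(\frac1{\max(r,8)}-\frac1R\Big)_+,\qquad G:=U-2\mu\kappa\eta .$$

Since $2\mu<\frac67<\frac89$, (2.2) shows that $0<G\le U$. On $\{8<r<R\}$, it also gives

$$G\le\kappa\Big(\frac1{(1+2\alpha)r}+\frac2{r^2}+\frac1R\Big),\qquad\frac1G\le\frac{(1+2\alpha)r+C}\kappa.\tag{6.4}$$

For each $s$, we have

$$\int v\,dS=\int U(-\Delta v)=\int G(-\Delta v)+2\mu\kappa\int\nabla\eta\cdot\nabla v .$$

Insert (6.2) and integrate in $s$. The time derivative contributes $-\int Gv(0)\le0$. Completing the square in $\nabla v$, we find

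$$\int_0^t\!\!\int v\,dS\,ds\le\iint GW_\nu+t\mu^2\kappa^2\int\frac{|\nabla\eta|^2}G.\tag{6.5}$$

As $G\in L^2+L^\infty$, the first term on the right converges to $\iint GW$. By (6.4), the second is at most

$$Jt\Big(\frac{\alpha^2}{1+2\alpha}\log R+C\Big).\tag{6.6}$$

(c) We estimate $\iint GW$ in three regions. From $W\le4F_D$ and (5.3),

$$\iint_{B_8}GW\le4t\int_{B_8}U^2\le Ct .$$

A dyadic summation in (5.5) gives $\iint_{8<|x|<R}(r^{-2}+R^{-1})W\le Ct$. By (6.4) and Lemma 6.1, it follows that

$$\iint_{8<|x|<R}GW\le Jt\Big(\frac{\alpha(\alpha+1)}{1+2\alpha}\log R+C\Big).$$

Finally, $W\le4V\le4(nF_3)^{1/2}$. By (2.2) and (5.5),

$$\iint_{|x|>R}GW\le\frac CR\,I(t)^{1/2}\Big(\frac{t^2}R\Big)^{1/2}=Ct\Big(\frac{I(t)}{R^3}\Big)^{1/2}.$$

Choose $R:=8+I(t)^{1/3}$. Since $\alpha^2+\alpha(\alpha+1)=\alpha(1+2\alpha)$, these three bounds and (6.6) show that the limit of the right-hand side of (6.5) is at most $Jt(\alpha\log R+C)$. Substitution in (6.3) proves (6.1). ∎

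### 6.3. Polynomial growth

*Proof of Theorem 2.4.* (a) For the upper bound, apply (5.1) with the constant weight $1$ and

$$\psi(x,s):=\Big(\frac{\omega^2}{\omega^2+t-s}\Big)^2 .$$

This function satisfies

$$\psi(t)=1,\qquad|\partial_s\psi|+|\Delta\psi|\le C\psi\,\omega^{-2},\qquad\int_0^t\psi\,ds\le\min(t,\omega^2).$$

Since $q(1)\ge2n^2$ and $F_0\le n$, we obtain, for $t\ge1$,

$$N(t)\le2J+\iint\big(Cn\,\omega^{-2}-2n^2\big)\psi\le2J+C\int\frac{\min(t,\omega^2)}{\omega^4}\,dx\le C\sqrt t .$$

(b) By Lemma 6.2, $I'=N\ge C^{-1}t(1+I)^{-\alpha/3}$. Integrating, we get $(1+I)^{1+\alpha/3}\ge1+C^{-1}t^2$. Hence

$$\frac{I(t)}t\ge C^{-1}t^{\frac{3-\alpha}{3+\alpha}},\qquad t\ge1 .$$

For $\alpha=\frac{\sqrt{41}-1}2$, the exponent exceeds $\frac1{20}$. For $\alpha=\frac{\sqrt{17}-1}2$, it equals $\frac{13-3\sqrt{17}}2$. This proves both averaged lower bounds.

(c) Let $D=3$. By (a) and (5.3), $I(t)\le Ct^{3/2}$ for $t\ge1$. Inserting this in (6.1) gives $\int c_1(t)\ge C^{-1}t^{1-\alpha/2}$, and $1-\frac\alpha2=\frac{5-\sqrt{17}}4$. ∎

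## 7. Conclusion

Brownian coagulation with a localized source has stationary states exactly for $D>2$. In this range, the scaling theory of [14] gives the correct growth of the mean mass and of the radius of the cloud. It does not describe the number of clusters. Monomers form a fixed proportion of every stationary population at all large distances, and for $D\ge9/4$ the time-averaged number of clusters grows like a power of $t$.

Several questions remain. We have not determined the exact exponents of $n$ and $N$, and we have not proved uniqueness or convergence to a stationary state. The lower bound on $N$ requires (3.3) with $\theta>\frac16$. Large clusters of equal mass rule this out when $D$ is close to $2$, and our results leave (P4) undecided for $2<D<9/4$. Finally, for $D\le2$, Theorem 2.1 excludes stationary solutions but does not describe the long-time dynamics.
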